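\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\begin{document} \parindent=15pt
\begin{center}
{\bf HEAVY FLAVOUR PRODUCTION IN COLLISIONS OF TWO DENSE NUCLEI
BEYOND $k_T$-FACTORIZATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\begin{abstract}
The total yield of heavy quarks is calculated in the classical colour fields of
two colliding nuclei, neither of which is assumed to be dilute. For smooth
sources a formula valid to all orders in the inverse quark mass is derived. It
factorizes at every twist and does not depend on the late history of the
produced field. The first power correction is found explicitly for three
colours. It is negative for every homogeneous, isotropic ensemble of sources
and obeys a sharp bound. For many independent nucleons it gives
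$R_{AB}=1-\frac{597}{2534}(Q_A^2+Q_B^2)/m^2+O(m^{-4})$, where $Q_{A,B}$ are the
quark saturation scales. The usual versions of $k_T$-factorization miss this
coefficient. String fusion changes the yield only at relative order $m^{-4}$.
\end{abstract}

\newpage

\section{Introduction}

Charm and beauty quarks are created in the first instants of a nuclear
collision, when the colour fields are strongest. Their total number is usually
taken to be proportional to the number of binary nucleon--nucleon collisions.
It is therefore important to know how these fields change it.

Merino, Pajares, Ryzhinskiy, Shabelski and Shuvaev \cite{MPRSS} calculated the
cross sections in NLO QCD and in the $k_T$-factorization approach. They
suggested that the colour glass condensate (CGC) or string fusion could enhance
charm production on nuclei, perhaps by the factor 4--5 then required by the STAR
data, but they did not calculate the effect. The collinear calculation has since
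reached NNLO \cite{NNLO}, and the present RHIC data are compatible with binary
scaling \cite{RHIC}. Additional charm from the pre-equilibrium stage
\cite{Coquet} and from colour ropes \cite{RB} is still under discussion.

In the CGC, $k_T$-factorization holds at lowest order in both sources \cite{GV}.
With one dense and one dilute source the cross section is known to all orders in
the dense one \cite{NPZ,KT,BGV}, and $k_T$-factorization is broken \cite{FGV}.
With two dense sources the quark modes are known on the light cone
\cite{GKL,GT}, but their further evolution has been followed numerically
\cite{GKL}. Analytic estimates for this case assume either $k_T$-factorization
\cite{KhT} or a product of two proton--nucleus factors \cite{KT,Coquet}. The
analysis of Qiu and Sterman \cite{QS} leads one to expect such a product for
the first power correction.

In the present paper we solve the problem with two dense sources to all orders
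in the inverse quark mass $1/m$. The main result is Eq.~(\ref{main}). We
evaluate its leading term for each field configuration, Eq.~(\ref{LO}), and the
first correction to the mean yield, Eqs.~(\ref{NLP})--(\ref{RAB}). Fused strings
are treated in Eqs.~(\ref{rope}) and (\ref{fusion}). All results are of leading
order in $\alpha_s$ and are asymptotic statements for large $m$ at fixed smooth
fields.

\section{Determination of the incoming quark vacuum}

Let $x^\pm=t\pm z$, so that $x^\pm=\tau e^{\pm\eta}$ in the forward light cone.
The transverse coordinate $x$ runs over a periodic square of area $S_\perp$. The
coupling is absorbed into the fields, which are Hermitian traceless $3\times3$
matrices, and the covariant derivative is $\partial-i\cA$.

We use the standard boost-invariant field \cite{KMW}. It vanishes in the backward
cone (region 0). In the wedges $x^->0>x^+$ (region 1) and $x^+>0>x^-$ (region 2)
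it is the transverse pure gauge $\alpha_r=iV_r\nabla V_r^\dagger$, where $V_r(x)$
is the Wilson line of nucleus $r=1,2$. In the forward cone (region 3) one has
$\cA_\tau=0$ and
\begin{equation}
\cA_j=\alpha_{1j}+\alpha_{2j}+O(\tau^2),\quad
a\equiv-\cA_\eta=\tfrac12E\tau^2+O(\tau^4),\quad
E=-i[\alpha_{1j},\alpha_{2j}]\;.
\label{init}
\end{equation}
The Yang--Mills equations give all higher Taylor coefficients in $\tau^2$ as
polynomials in $\alpha_1$, $\alpha_2$ and their derivatives \cite{CFKL}.

We assume that $\alpha_{1,2}$ are smooth and periodic, and that $\cA_j$ and $a$
are smooth functions of $(\tau^2,x)$ with these Taylor coefficients. To define
the final particles, we take $a=0$ and $\cA_j$ static after some time $\tau_f$.
For example, one may follow the Yang--Mills solution up to any fixed time and
then switch it off. The fields need not be weak. Neither they nor $\tau_f$
depend on $m$.

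Write the Dirac matrices as $\gamma^0=\rho_1$,
$\gamma^0\gamma^j=\rho_2\sigma_j$ ($j=1,2$), $\gamma^0\gamma^3=\rho_3$, with two
sets of Pauli matrices. For the components with $\rho_3=\pm1$ put
$\psi_\pm=\tau^{-1/2}e^{(i\nu\pm1/2)\eta}\chi_\pm$. The boost momentum $\nu$ is
conserved, and in region 3
\begin{equation}
i\partial_\tau\chi=\Big[\rho_3\frac{\nu+a}{\tau}+\rho_1m+\rho_2D\Big]\chi\;,
\qquad D=\sigma\cdot(-i\nabla-\cA)\;.
\label{dirac}
\end{equation}

On the four light-like boundaries a mode has the form
\[
\psi_+\big|_{x^+=0}=|x^-|^{-\frac12-i\nu}
\begin{cases}c_+,&x^->0\\ b_+,&x^-<0\end{cases}
\qquad
\psi_-\big|_{x^-=0}=\gamma_\nu|x^+|^{-\frac12+i\nu}
\begin{cases}c_-,&x^+>0\\ b_-,&x^+<0\end{cases}
\]
where $\gamma_\nu=2^{-2i\nu}\Gamma(\frac12-i\nu)/\Gamma(\frac12+i\nu)$ is a
convenient phase. These components are continuous across the boundaries, since
the potentials are bounded. We call $(c_+,c_-)$ the cone data of the mode.

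In a static transverse field set $h=m+iD$ and $|h|=(m^2+D^2)^{1/2}$. The modes
with frequency sign $\epsilon=\pm1$ are
\[
\psi_\pm=\int dy\,e^{(i\nu\pm\frac12)y}
e^{-\frac i2\epsilon|h|(x^+e^{-y}+x^-e^y)}\varphi_\pm\;,\qquad
\varphi_-=\epsilon h|h|^{-1}\varphi_+\;.
\]
At $x^+=0$ or $x^-=0$ these are Gamma integrals, which give
\begin{equation}
c_-=\epsilon e^{-\epsilon\pi\nu}Sc_+,\quad
b_-=\epsilon e^{\epsilon\pi\nu}Sb_+,\quad
b_-=iSc_+,\quad c_-=-iSb_+\;,
\label{four}
\end{equation}
with the unitary operator
\begin{equation}
S=F(D)\equiv(m+iD)(m^2+D^2)^{\kappa}\;,\qquad\kappa=i\nu-\tfrac12\;.
\label{F}
\end{equation}
The last two relations in Eq.~(\ref{four}) do not contain $\epsilon$. They
describe the total reflection of a massive quark in wedges 1 and 2.

Let $S_0,S_1,S_2$ be the operator (\ref{F}) in the fields $0,\alpha_1,\alpha_2$.
We use the second relation of Eq.~(\ref{four}) in region 0, the third in region 1
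and the fourth in region 2. A mode with incoming frequency sign $\epsilon$ then
satisfies $c_-=\epsilon e^{-\epsilon\pi\nu}S_2S_0^\dagger S_1c_+$. The projector
on incoming positive frequencies is therefore
\begin{equation}
\Pi_{\rm in}=\Pi[S_2S_0^\dagger S_1]\;,\qquad
\Pi[S]\equiv\frac1{2\cosh\pi\nu}
\begin{pmatrix}e^{\pi\nu}&S^\dagger\\ S&e^{-\pi\nu}\end{pmatrix}.
\label{Pin}
\end{equation}
This is an operator form of the initial condition of \cite{GKL,GT}.

Let $\Pi_{\rm out}$ project on the cone data of the modes which have positive
frequency at $\tau>\tau_f$. At given $\nu$ the mean numbers of quarks and
antiquarks are $\Tr\Pi_{\rm out}(1-\Pi_{\rm in})$ and
$\Tr\Pi_{\rm in}(1-\Pi_{\rm out})$. The number of pairs per unit rapidity is half
their sum, integrated over $\nu$:
\begin{equation}
\frac{dN}{dy}=\int\frac{d\nu}{2\pi}\,\frac12\Tr(\Pi_{\rm out}-\Pi_{\rm in})^2\;.
\label{N}
\end{equation}
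Here Tr includes transverse position, spin and colour. Below, tr refers to colour
alone.

\section{Heavy quark yield to all orders in $1/m$}

We shall show that, up to terms smaller than any power of $1/m$,
$\Pi_{\rm out}$ also has the form $\Pi[S_3]$. The operator $S_3$ is given by
Eqs.~(\ref{rec}) and (\ref{S3}) and involves only the Taylor coefficients of the
field at $\tau=0$. As a result, for every $K$,
\begin{equation}
\boxed{\;\frac{dN}{dy}=\int_{-\infty}^{\infty}\frac{d\nu}{8\pi\cosh^2\pi\nu}\,
\Tr\big|S_3-S_2S_0^\dagger S_1\big|^2+O(m^{-K})\;}
\label{main}
\end{equation}
provided that enough terms are kept in $S_3$.

The construction adapts Olver's method of comparison equations \cite{Olver}. Fix
a transverse momentum $p$ and put
\[
M=\sqrt{m^2+p^2},\qquad n=(m\rho_1+\rho_2\,\sigma\cdot p)/M,\qquad
s=F(\sigma\cdot p)\;.
\]
The matrix $n$ anticommutes with $\rho_3$, and $n^2=1$. After the factor
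$e^{ipx}$ is extracted, the Hamiltonian in Eq.~(\ref{dirac}) is $H_0+W$, with
\[
H_0=\rho_3\nu/\tau+Mn\;,\qquad
W=\rho_3a/\tau+\rho_2\,\sigma\cdot(-i\nabla-\cA)\;.
\]
Let $f$ be a free mode, $i\partial_\tau f=H_0f$. Then $e^{ipx}T(\tau,x)f$ solves
Eq.~(\ref{dirac}) if the matrix $T$ obeys
\[
\cL T\equiv i\partial_\tau T-\frac\nu\tau[\rho_3,T]-WT=M[n,T]\;.
\]
Write $X^{\parallel,\perp}=(X\pm nXn)/2$ and $T=\sum_{j=0}^JM^{-j}T_j$. Order by
order one finds $T_0^\perp=0$ and
\begin{equation}
(i\partial_\tau-W^\parallel)T_j^\parallel
=\frac\nu\tau[\rho_3,T_j^\perp]+W^\perp T_j^\perp\;,\qquad
T_{j+1}^\perp=\tfrac12n(\cL T_j)^\perp\;.
\label{rec}
\end{equation}
Since $W^\parallel=n\,(p/M)\cdot(-i\nabla-\cA)$, the first equation describes
transport along straight lines with velocities $\pm p/M$.

The factors $1/\tau$ cause no singularity. The fields are even in $\tau$, so
Eq.~(\ref{rec}) preserves the condition $T_j(-\tau)=\rho_3T_j(\tau)\rho_3$, and
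this condition makes $[\rho_3,T_j]/\tau$ smooth. It allows the initial values
$T_j^\parallel(0)={\rm diag}(X,sXs^\dagger)$ with arbitrary $X(x)$. We choose $X$
so that the upper block of the block-diagonal matrix $T_j(0)$ is $\delta_{j0}$.
Calling the lower block $t_j$, we define
\begin{equation}
S_3\,e^{ipx}=e^{ipx}\sum_{j=0}^JM^{-j}\,t_j(x;p,\nu)\,s\;.
\label{S3}
\end{equation}

Two properties follow from Eq.~(\ref{rec}) by induction. First, $T_j$ is a
polynomial in $\nu$ of degree at most $2j$. Its coefficients and all their
derivatives are bounded for $\tau\le\tau_f+1$, uniformly in $p$ and $m$. Second,
$t_j$ is a polynomial of mass dimension $j$ in the fields and their derivatives at
$\tau=0$. Its coefficients are polynomials in $\nu$, $p/M$ and $m/M$.

We now prove that, for a normalized plane wave $\phi=e^{ipx}\phi_0$ and $J$ large
enough,
\begin{equation}
\big\|(\Pi_{\rm out}-\Pi[S_3])(\phi,0)\big\|
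+\big\|\big[(\Pi_{\rm out}-\Pi[S_3])(0,\phi)\big]_-\big\|
\le C_K(M+|\nu|)^{-K}.
\label{est}
\end{equation}

{\it Frequency of an approximate solution.} Let $I$ be the interval
$[\tau_f,\tau_f+1]$, and let $\omega=(M^2+\nu^2/\tau^2)^{1/2}$. Suppose that
$\tilde\chi$ solves Eq.~(\ref{dirac}) up to a residual whose norm, integrated over
$0<\tau<\tau_f+1$, is $\beta$. Suppose also that on $I$ it equals
$e^{-i\epsilon\int\omega}$ times an amplitude with uniformly bounded
$\tau$-derivatives. By unitarity, the exact solution with the same cone data stays
within $\beta$ of $\tilde\chi$.

On $I$ the exact modes of the opposite frequency are Hankel functions, labelled by
the eigenvalues of the final operator $D$. By the Debye expansion they equal
$e^{i\epsilon\int\omega'}$ times amplitudes of the same kind, with $\omega'>0$.
Their scalar products with the exact solution are constant. We average these
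products over $I$ with a smooth weight vanishing near the ends, replace the exact
solution by $\tilde\chi$, and integrate by parts. Each integration gains a factor
$1/(\omega+\omega')$. The opposite-frequency component thus has norm at most
$\beta+C_K(M+|\nu|)^{-K}$.

{\it The region $|\nu|\le M^{1/4}$.} Here $T$ and its derivatives are bounded. The
residual is $M^{-J}(\cL T_J)^\perp f=O(M^{1/4-J/2})$, so the preceding argument
applies to $e^{ipx}Tf$. Put $g_\pm=(e^{\pm\pi\nu}/2\cosh\pi\nu)^{1/2}$. By
Eq.~(\ref{four}), free modes $f$ of the two frequency signs give the cone data
\[
\Phi_+=(g_+\phi,\;g_-S_3\phi)\;,\qquad\Phi_-=(g_-\phi,\;-g_+S_3\phi)\;.
\]
Within the required accuracy $\Pi_{\rm out}\Phi_+=\Phi_+$ and
$\Pi_{\rm out}\Phi_-=0$. Since $(\phi,0)=g_+\Phi_++g_-\Phi_-$, we get
$\Pi_{\rm out}(\phi,0)=g_+\Phi_+=\Pi[S_3](\phi,0)$. The same construction with the
lower block of $T(0)$ normalized to unity gives
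$[\Pi_{\rm out}(0,\phi)]_-=g_-^2\phi$. This is Eq.~(\ref{est}).

{\it The region $|\nu|>M^{1/4}$.} We diagonalize $H_0$ by a rotation through
$\theta=\arctan(M\tau/\nu)$. The equation becomes
\[
i\tau\partial_\tau\chi=\Big[\frac{\nu}{\cos\theta}\,\rho_3+G\Big]\chi\;,
\]
where $G$ is a Hermitian first-order operator whose derivative terms do not depend
on $x$. The coefficients of $G$, and all their derivatives with respect to $x$ and
$\ln\tau$, are $O(q)$ with $q=\tau+|\sin\theta\cos\theta|$. Moreover
$\int q\,d\tau/\tau\le\tau_f+1+\pi/2$. Substituting
\[
\chi=\exp\Big(-i\nu\int\frac{d\tau}{\tau\cos\theta}\Big)
\sum_{j=0}^{J'}\nu^{-j}(\chi_j^+,\chi_j^-)\;,\qquad\chi_0^-=0\;,
\]
we obtain
\begin{align*}
i\tau\partial_\tau\chi_j^+&=G_{++}\chi_j^++G_{+-}\chi_j^-\;,\qquad
\chi_j^+(0)=\delta_{j0}\phi_0\;,\\
\chi_{j+1}^-&=\tfrac12\cos\theta\,
\big(G_{-+}\chi_j^++G_{--}\chi_j^--i\tau\partial_\tau\chi_j^-\big)\;.
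\end{align*}
Gronwall's inequality and induction give $\chi_j^+=O(1)$ and $\chi_j^-=O(q)$,
together with their derivatives. The integrated residual is $O(|\nu|^{-J'})$. So
the data $(\phi,0)$ evolve into frequency sign ${\rm sgn}\,\nu$, and likewise
$(0,\phi)$ into the opposite sign, up to any power of $1/|\nu|$. The operator
$\Pi[S_3]$ acts in the same way up to $e^{-\pi|\nu|}$ times a polynomial. Since
$M<\nu^4$, this completes the proof of Eq.~(\ref{est}).

Squaring Eq.~(\ref{est}) and summing over $p$ and $\nu$ bounds three blocks of
$\Pi_{\rm out}-\Pi[S_3]$ by an arbitrary power of $1/m$. The fourth block is the
adjoint of one of them. Equations~(\ref{Pin}) and (\ref{N}) now give
Eq.~(\ref{main}).

We need $S_3$ explicitly in two cases. In a static field with $a=0$ one has
$\Pi_{\rm out}=\Pi[F(D)]$ exactly, so $S_3$ is the expansion of $F(D)$.

The second case is a uniform field with $\cA_j=0$ and $a=E\tau^2/2$, whose mode
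functions are known \cite{Taya}. For a colour eigenvalue $E>0$ put
$\lambda=M^2/2E$ and $\zeta=iE\tau^2/2$. Equation~(\ref{dirac}) reduces to Kummer's
equation, with the solution
$\chi_+=\tau^{-i\nu}e^{-\zeta/2}U(i\lambda,\frac12-i\nu,\zeta)$. Its WKB expansion
at $\tau>0$ contains only positive frequency, so it can replace the Hankel mode in
the argument above. The behaviour of $U$ at $\zeta\to0$ and Stirling's series give
\begin{equation}
s^{-1}S_3\simeq
\frac{\Gamma(i\lambda+\frac12+i\nu)}{\Gamma(i\lambda)\,(i\lambda)^{\frac12+i\nu}}
\simeq e^{i\Theta},\quad
\Theta=\frac{\mu E}{M^2}-\frac{2\mu\nu E^2}{3M^4}+\frac{2\mu^2E^3}{3M^6}+\dots
\label{unif}
\end{equation}
Here $\mu=\nu^2+\frac14=-\kappa(\kappa+1)$. Each term is a polynomial in $E$, so
the series holds for both signs.

Now put $\Delta=S_3-S_2S_0^\dagger S_1$. The Taylor expansion of
$S_r=V_rS_0V_r^\dagger$ about the momentum $p$ shows that $\Delta$ has a local
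expansion of the form (\ref{S3}). If $\alpha_2=0$, the Yang--Mills solution is
static, $S_3=S_1$, and $\Delta=0$. The same holds if $\alpha_1=0$. Every term of
$\Delta$ therefore contains both fields. By Poisson's formula the sum over $p$ can
be replaced by an integral, and we arrive at
\begin{equation}
\frac{dN}{dy}\simeq\sum_{d=4,6,\dots}m^{2-d}\int d^2x\;O_d(x)\;.
\label{OPE}
\end{equation}
Each $O_d$ is a single-trace, rotationally invariant polynomial of dimension $d$
in $\alpha_1$, $\alpha_2$ and their derivatives. It is at least quadratic in each
field. Odd $d$ drop out because $d$ is also the number of vector indices.

For independent nuclei the mean of each $O_d$ is a finite sum of products of
one-nucleus averages. The yield thus factorizes at every twist, with the
non-linear evolution of the produced field included. No term depends on $\tau_f$
or on how the field is switched off.

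\section{The leading term and collinear QCD}

Through dimension two only $\cA_j$, its gradient and $E$ enter $S_3$. The two cases
solved above then give
\[
S_3=F\big(\sigma\cdot(-i\nabla-\alpha_1-\alpha_2)\big)+i\mu Es/M^2+\dots
\]
The gradient terms are linear in one field and cancel in $\Delta$. We may
therefore treat $\alpha_{1,2}$ as constant matrices.

Take $p$ along the first axis and put $v=|p|/M$, $w=m/M$. We use the unit
quaternions $e_1=i\sigma_1$, $e_2=i(w\sigma_2+v\sigma_3)$ and $e_3=e_1e_2$.
Inserting $D^2=p^2-2p\cdot\cA+\cA_j\cA_k\sigma_j\sigma_k$ into Eq.~(\ref{F}) gives
\begin{gather*}
s^{-1}F(D)=1-\cA_j\ell_j/M+\cA_j\cA_kF_{jk}/M^2+\dots,\\
\ell_1=(2\kappa+1)v+we_1,\qquad\ell_2=e_2,\\
F_{11}=\kappa+2\kappa^2v^2+2\kappa vwe_1,\qquad F_{22}=\kappa,\\
F_{12}=\kappa(ve_2-we_3),\qquad F_{21}=\kappa(ve_2+we_3)\;.
\end{gather*}
Let $P_{jk}=\alpha_{1j}\alpha_{2k}$, and form the combinations
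$P_{0,c}=P_{11}\pm P_{22}$ and $P_{s,a}=P_{12}\pm P_{21}$. With the notation
$[P]_l=\kappa^lP-(\kappa+1)^lP^\dagger$ we find
\begin{align}
M^2s^{-1}\Delta={}&P_{jk}(F_{jk}+\mu\delta_{jk})
+P_{jk}^\dagger(F_{kj}-\ell_k\ell_j-\mu\delta_{jk})\nonumber\\
={}&v^2[P_c]_2-w^2[P_0]_2+vw[P_0+P_c]_1e_1+v[P_s]_1e_2-w[P_a]_1e_3\;.
\label{D2}
\end{align}

The weight in Eq.~(\ref{main}) has total integral $1/4\pi^2$. The normalized
average, denoted by a bar, satisfies $\overline{e^{i\nu t}}=(t/2)/\sinh(t/2)$.
Hence
\begin{equation}
\overline{\mu}=\tfrac13,\qquad\overline{\mu^2}=\tfrac2{15},\qquad
\overline{\mu^3}=\overline{\mu^4}=\tfrac8{105}\;.
\label{mom}
\end{equation}
Write $P=(X+iY)/2$ with Hermitian $X$ and $Y$. Then $[P]_1=-X/2-\nu Y$ and
$i[P]_2=\nu X+(\nu^2-\frac14)Y$, so that
\[
\overline{\tr|[P]_1|^2}=\tr\Big(\frac{X^2}4+\frac{Y^2}{12}\Big),\qquad
\overline{\tr|[P]_2|^2}=\tr\Big(\frac{X^2}{12}+\frac{Y^2}{20}\Big).
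\]
The four quaternion components in Eq.~(\ref{D2}) do not interfere, and the spin
trace gives a factor 2. The average over the direction of $p$ removes the
interference of $P_0$ with $P_c$ and makes the weights of $P_c$ and $P_s$ equal.
Finally, $\int d^2p/(2\pi)^2M^4=(4\pi m^2)^{-1}\int_0^1dw^2$. The leading term for
a given configuration is thus
\begin{align}
\frac{dN_0}{dy}=\frac1{2880\pi^3m^2}\int d^2x\,\tr\big[
&25X_0^2+45X_a^2+35(X_c^2+X_s^2)\nonumber\\
{}+{}&11Y_0^2+15Y_a^2+13(Y_c^2+Y_s^2)\big]\;.
\label{LO}
\end{align}
Here $Y_0$ and $Y_a$ are the initial longitudinal electric and magnetic fields.

We now average over two independent ensembles. Each is assumed to be invariant
under translations, global colour rotations and spatial rotations by $\pi/2$. Every
derivative of the fields is taken to be bounded over the ensemble, so that the
remainders can be averaged. No Gaussian approximation is made. The symmetries imply
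\begin{equation}
\langle\alpha_{rj}^b\alpha_{rk}^c\rangle=\tfrac38Q_r^2\,\delta^{bc}\delta_{jk}\;.
\label{Q}
\end{equation}
This defines the quark saturation scale, since a small dipole of size $r_\perp$ has
the mean scattering amplitude $Q_r^2r_\perp^2/4$. The number of gluons per unit
area and rapidity is $n_r=3Q_r^2/2\pi^2\alpha_s$.

Each of the four $\tr X^2$ in Eq.~(\ref{LO}) has the mean $\frac{21}8Q_1^2Q_2^2$,
and each $\tr Y^2$ has the mean $\frac{27}8Q_1^2Q_2^2$. Therefore
\begin{equation}
\frac1{S_\perp}\Big\langle\frac{dN_0}{dy}\Big\rangle
=\frac{181\,Q_1^2Q_2^2}{960\pi^3m^2}
=n_1n_2\,\frac{181\pi\alpha_s^2}{2160\,m^2}\;.
\label{coll}
\end{equation}
The last factor is exactly $\int\hat\sigma\,d\hat s/\hat s$ for the Born process
$gg\to Q\bar Q$ \cite{NDE}. This cross section was not used in the derivation, so
Eq.~(\ref{coll}) is an independent check of Eq.~(\ref{main}).

\section{Nuclear effects in charm and beauty production}

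The dimension of $O_6$ can be divided between the nuclei as $(4,2)$, $(3,3)$ or
$(2,4)$. The $(3,3)$ terms vanish on average, because each factor changes sign
under a rotation by $\pi$. In the $(4,2)$ terms nucleus 2 enters only through two
fields without derivatives, that is, through Eq.~(\ref{Q}). These terms are
therefore fixed by the yield at second order in a {\it constant} field $\alpha_2$,
with $\alpha_1$ arbitrary.

A constant field $\theta(x^+)\alpha_2$ is a beam of collinear on-shell gluons. Its
yield is $n_2$ times the known gluon--nucleus cross section \cite{NPZ,KT,BGV},
\begin{align}
\sigma&=\frac{\alpha_sm^2}{2\pi^2}\int_0^1\!dz\int\!d^2b\,d^2r\,
\big[K_0^2(mr)+(1-2u)K_1^2(mr)\big]\,{\rm Re}\,{\cal N}\;,\label{dip}\\
{\cal N}&=\tfrac98\big[d(x,b)+d(b,x')-d(x,b)\,d(b,x')\big]-\tfrac18d(x,x')\;.
\nonumber
\end{align}
Here $u=z(1-z)$, $x=b+(1-z)r$, $x'=b-zr$, and
$d(x,x')=1-\frac13\tr V_1(x)V_1^\dagger(x')$. The function ${\cal N}$ is the
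scattering amplitude of a colour-singlet $q\bar qg$ system.

Two remarks justify this matching. The estimates of Section 3 may be differentiated
with respect to the strength of $\alpha_2$, which only inserts bounded operators
into Duhamel's formula. Also, at first order in $\alpha_2$ the forward field is a
superposition of free gluons, up to a gauge rotation. One such gluon cannot create
a pair, so the phase of the first-order amplitude is nowhere stationary. Smoothly
switching this field off therefore changes no power of $1/m$.

To expand Eq.~(\ref{dip}), let $\xi=\hat r\cdot\alpha_1$ and
$\xi'=\hat r\cdot\nabla\xi$, where $\hat r=r/|r|$. The derivatives of $V_1$ along
$\hat r$ satisfy $\tr|V_1'|^2=\tr\xi^2$ and $\tr|V_1''|^2=\tr(\xi^4+\xi'^2)$. Under
the integral over $b$, a dipole of size $r$ therefore has
\[
{\rm Re}\,d=\tfrac16\tr|V_1(x)-V_1(x')|^2
=\frac{r^2}6\tr\xi^2-\frac{r^4}{72}\tr(\xi^4+\xi'^2)+\dots
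\]
Since ${\rm Im}\,d=O(r^3)$, it follows that
\begin{equation}
{\rm Re}\,{\cal N}=\frac{k_2r^2}6\tr\xi^2
-r^4\Big[\frac{k_4}{72}\tr(\xi^4+\xi'^2)+\frac{u^2}{32}(\tr\xi^2)^2\Big]+\dots,
\label{Nexp}
\end{equation}
with $k_2=1-\frac94u$ and $k_4=1-\frac92u+\frac94u^2$.

The radial integrals $W_l=\int_0^\infty dt\,t^{l+1}[K_0^2(t)+(1-2u)K_1^2(t)]$ are
$W_2=1-\frac43u$ and $W_4=\frac83-\frac{16}5u$. The integrals of $u,u^2,u^3$ over
$z$ are $\frac16,\frac1{30},\frac1{140}$. Hence
\begin{equation}
\int\! dz\,W_2k_2=\frac{181}{360},\qquad
\int\! dz\,W_4\,\{k_4,\;u^2,\;k_2^2\}
=\Big\{\frac{16}{21},\;\frac{104}{1575},\;\frac{199}{210}\Big\}.
\label{zint}
\end{equation}
We use the SU(3) identity $\tr\xi^4=\frac12(\tr\xi^2)^2$ and add the $(2,4)$ terms,
which follow by exchanging the nuclei. The result for two dense nuclei is
\begin{gather}
\Big\langle\frac{dN}{dy}\Big\rangle=\Big\langle\frac{dN_0}{dy}\Big\rangle
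\Big[1-\frac{\delta_1+\delta_2}{m^2}+O(m^{-4})\Big]\;,\label{NLP}\\
\delta_r=\frac4{6335}\,
\frac{\langle139(\tr\xi^2)^2+200\tr\xi'^2\rangle_r}{\langle\tr\xi^2\rangle_r}\;.
\label{delta}
\end{gather}
The average is over nucleus $r$ and includes the direction $\hat r$.

Both terms in the numerator are non-negative, and
$\langle\tr\xi^2\rangle_r=\frac32Q_r^2$. The Cauchy--Schwarz inequality gives
\begin{equation}
\delta_r\ \ge\ \frac{834}{6335}\,Q_r^2\approx0.132\,Q_r^2\;.
\label{bound}
\end{equation}
At fixed gluon densities the first strong-field correction thus {\it reduces} the
yield, whatever the correlations between the colour sources in a nucleus. The
constant cannot be improved. It is attained by constant fields with components
proportional to the Gell-Mann matrices $(\lambda_3,\lambda_8)$, randomly rotated,
for which $\xi'=0$ and $\tr\xi^2$ does not fluctuate.

To compare with binary scaling, let $V_1$ and $V_2$ be products of $A$ and $B$
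independent, identically distributed nucleon factors, each with the symmetries
assumed above. Define $R_{AB}=\langle N\rangle_{AB}/(AB\langle N\rangle_{11})$, and
write $Q_A,Q_B$ for $Q_1,Q_2$. The product $3\otimes\bar3\otimes8$ contains a single
singlet, so $1-\langle{\cal N}\rangle_A=(1-\langle{\cal N}\rangle_1)^A$. In
particular $Q_A^2\propto A$, and
\[
\langle{\cal N}\rangle_A=A\langle{\cal N}\rangle_1
-\frac12\Big(1-\frac1A\Big)\Big(\frac{k_2Q_A^2r^2}4\Big)^2+O(r^6)\;.
\]
The power corrections of a single nucleon cancel in $R_{AB}$. By Eq.~(\ref{zint})
the remaining coefficient is $\frac18\cdot\frac{199}{210}\cdot\frac{360}{181}$. With
$\bar Q_A^2=(1-1/A)Q_A^2$, and similarly for $B$, we obtain
\begin{equation}
R_{AB}=1-\frac{597}{2534}\,\frac{\bar Q_A^2+\bar Q_B^2}{m^2}+O(m^{-4})\;.
\label{RAB}
\end{equation}
For $B=1$ this is the first term of the higher-twist shadowing of \cite{NPZ,KT}. For
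two dense nuclei it establishes the product rule $R_{AB}=R_{A1}R_{1B}$ through order
$m^{-2}$, including the interactions with the produced field.

We can now test $k_T$-factorization. Its yield is bilinear in the two unintegrated
gluon distributions and coincides with the weak-field limit \cite{GV}. In that limit
only the $\xi'$ term of Eq.~(\ref{delta}) survives. A mode of momentum $k$ is
polarized along $k$, so
$\langle\tr\xi'^2\rangle=\frac34\langle k^2\rangle\langle\tr\xi^2\rangle$ and
$\delta=\frac{120}{1267}\langle k^2\rangle$.

It remains to find the nuclear increase of $\langle k^2\rangle$ for each of the
distributions in common use. The quark-dipole distribution is the Fourier transform
of $\nabla_r^2\langle d\rangle$. Relative to $A$ nucleons this function acquires the
factor $1-\bar Q_A^2r^2/2+\dots$, so the increase is $2\bar Q_A^2$. For the gluon
dipole it is larger by $9/4$. The Weizs\"acker--Williams distribution is the Fourier
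transform of $\langle\tr\alpha_j(r)\alpha_j(0)\rangle$. In it each nucleon is
screened by the gluon-dipole $S$-matrices of the preceding ones, which gives the
factor $1-9\bar Q_A^2r^2/32+\dots$ and the increase $9\bar Q_A^2/8$. As Table 1
shows, none of the three choices reproduces Eq.~(\ref{RAB}).

\begin{center}
\begin{tabular}{|l||r|} \hline
Approach & Coefficient\hspace{.6cm} \\ \hline
Collinear, leading twist & $0$ \\
$k_T$-factorization, Weizs\"acker--Williams & $135/1267\approx0.107$ \\
$k_T$-factorization, quark dipole & $240/1267\approx0.189$ \\
$k_T$-factorization, gluon dipole & $540/1267\approx0.426$ \\ \hline
Full classical field, Eq.~(\ref{RAB}) & $597/2534\approx0.236$ \\ \hline
\end{tabular}
\end{center}
Table 1. The coefficient of $-(\bar Q_A^2+\bar Q_B^2)/m^2$ in $R_{AB}$ for
independent nucleons.
\vskip 0.4cm

As an illustration, take the masses $m_c=1.48$ GeV and $m_b=4.6$ GeV from
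\cite{MPRSS}. For $\bar Q_A^2=\bar Q_B^2=0.5$ GeV$^2$ the displayed terms of
Eq.~(\ref{RAB}) give $0.89$ for charm and $0.99$ for beauty. For 1 GeV$^2$ they give
$0.78$ and $0.98$.

\section{Heavy quarks from fused strings}

The other mechanism proposed in \cite{MPRSS} is the strong field of overlapping
strings. We model a string by the field between colour charges which recede from the
collision point along the light cone. Then $\alpha_1=\alpha_2=0$, while $E(x)$ in
Eq.~(\ref{init}) is an arbitrary smooth function. The proof of Eq.~(\ref{main}) is
unchanged, with $\Delta=S_3-S_0$. The $O_d$ are now polynomials in $E$, which has
dimension two, and its gradients.

The terms without gradients follow from Eq.~(\ref{unif}). We have
$|e^{i\Theta}-1|^2=\Theta^2-\Theta^4/12+\dots$, and the term in $E^3$ is odd in
$\nu$. By Eq.~(\ref{mom}) the coefficient of $E^2/M^4$ is $2/15$, and that of
$E^4/M^8$ is
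\[
\tfrac{16}9\overline{\mu^3}-\tfrac19\overline{\mu^2}-\tfrac1{12}\overline{\mu^4}
=\tfrac4{35}\;.
\]
Integration over $p$ gives
\begin{equation}
\frac{dN}{dy}=\int d^2x\,\Big[\frac{\tr E^2}{60\pi^3m^2}
+\frac{\tr E^4}{210\pi^3m^6}+\mbox{gradient terms}\Big]+O(m^{-8})\;.
\label{rope}
\end{equation}
The mass dependence is a power law because the field is created suddenly. An
enhancement over the Schwinger formula in short pulses was found in \cite{LS,Taya}.

Let $E=\sum_iE_i$ be a sum of independent strings with random colour orientations.
Through order $m^{-6}$ the gradient terms are at most cubic in $E$. Second and third
moments of independent variables with zero mean are additive, so only $\tr E^4$ can
violate additivity. We use $\tr E^4=\frac12(\tr E^2)^2$ and, for $i\ne j$,
$\langle(\tr E_iE_j)^2\rangle=\frac18\langle\tr E_i^2\rangle\langle\tr E_j^2\rangle$.
The excess over the separate strings is
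\begin{equation}
\Big\langle\frac{dN}{dy}\Big\rangle-\sum_i\Big\langle\frac{dN_i}{dy}\Big\rangle
=\frac1{336\pi^3m^6}\sum_{i\ne j}\int d^2x\,
\langle\tr E_i^2\rangle\langle\tr E_j^2\rangle+O(m^{-8})\;.
\label{fusion}
\end{equation}
For many uniformly overlapping strings the relative change is
$\frac5{28}\langle\tr E^2\rangle/m^4$. String fusion does enhance the yield, but
only at this order. For charm and $\langle\tr E^2\rangle=1$ GeV$^4$ this term is
about 4\%.

\section{Conclusion}

For smooth classical fields, the total heavy quark yield in a collision of two dense
nuclei is given to all orders in $1/m$ by Eq.~(\ref{main}). Every term is local in
the incoming fields and factorizes between the nuclei.

The leading term averages to collinear gluon fusion. The first correction is negative
and obeys the sharp bound (\ref{bound}). For independent nucleons it has the value
(\ref{RAB}), which the three usual $k_T$-factorized forms do not reproduce. In the
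heavy quark regime saturation therefore suppresses the total yield, contrary to the
enhancement considered in \cite{MPRSS}. String fusion first matters at relative order
$m^{-4}$.

These statements are asymptotic, and we have not bounded the remainders numerically at
the physical charm mass. The series does not contain terms of the Schwinger type
$e^{-\pi m^2/|E|}$, which grow with the lifetime of the field and can matter in strong
ropes \cite{RB}. Smooth sources also leave out gluons with $k_T\sim m$, including their
secondary collisions \cite{Coquet}. Leading-twist shadowing has to be supplied through
the densities $n_r$, and the finite thickness of the nuclei is neglected.

The first term not fixed by proton--nucleus collisions is the $(4,4)$ part of $O_8$, of
relative size $Q_A^2Q_B^2/m^4$. It is determined by Eqs.~(\ref{main}) and (\ref{rec}),
but we have not evaluated it.

\end{document}
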